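\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QC}{\mathcal{C}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Coder}{\operatorname{Coder}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tensor}{\otimes}
\newcommand{\hq}{/\!\!/}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\hl}{\mathfrak{h}}
\newcommand{\ml}{\mathfrak{m}}
\newcommand{\nl}{\mathfrak{n}}
\newcommand{\pl}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
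\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Rational models for bundle automorphisms via gauge actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Berglund's dg Lie algebra model for the classifying space of the automorphisms of a fiber bundle. The Schlessinger--Stasheff--Tanr\'e model for homotopy automorphisms, on which the original proof depends, is not needed: it follows by applying the same argument to the identity map.
\end{abstract}

\maketitle

\section{Introduction}
Let $p\colon E\to X$ be a fiber bundle whose base is a simply connected finite CW-complex and whose structure group $G$ has a nilpotent classifying space. The bundle maps
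$$
\xymatrix{E\ar[d]_-p \ar[r] & E \ar[d]^-p \\ X \ar[r]^-f & X}
$$
with $f\simeq \mathrm{id}_X$ form a topological monoid $\aut_\circ(p)$. Our aim is to give a simple proof of the following theorem. The notation is explained in \S\ref{sec:nerve} and \S\ref{sec:tsdp}.

\begin{theorem}[Berglund \cite{B}] \label{thm:intro}
Suppose that $X$ is modeled by a simply connected cofibrant dg Lie algebra $L$, that $BG$ is modeled by a connected nilpotent dg Lie algebra $\Pi$, and that the classifying map $\nu\colon X\to BG$ is modeled by a twisting function $\tau\colon \QC L\to \Pi$. Then $B\aut_\circ(p)$ has the rational homotopy type of the geometric realization of
\begin{equation} \label{eq:model}
\Hom^\tau(\QC L,\Pi)\langle 0\rangle \rtimes_{\tau_*} \big(\Der L\ltimes_{\ad} sL\big)\langle 1\rangle.
\end{equation}
\end{theorem}

As in \cite{B}, the result is proved for $\FF$-fibrations in the sense of May (Theorem \ref{thm:main}). Neither $L$ nor $\Pi$ is required to be of finite type. Finiteness of $X$ is a hypothesis in \cite[\S3.7]{B} too, and it cannot be dropped (Example \ref{ex:finite}).

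Write \eqref{eq:model} as $\ml\rtimes_{\tau_*}\gl$, let $M$ be the nerve of $\ml$, and let $\GG$ be the exponential group of $\gl$. There are three steps.
\begin{enumerate}
\item[(a)] The nerve of $\ml\rtimes_{\tau_*}\gl$ is the homotopy orbit space $M\hq \GG$. The reason is that it maps equivariantly to the nerve of $\gl$, which is a homogeneous space for a contractible gauge group.
\item[(b)] $M$ is equivalent to a component of $\map(X,|\Pi|)$. This component is also a homogeneous space for a contractible gauge group, so the claim reduces to linear algebra in the stabilizers.
\item[(c)] Now take $\Pi=L$ and let $\tau$ be the universal twisting function. Then \eqref{eq:model} is acyclic, so (a) and (b) say that $\GG$ is equivalent to the component of the rationalization map in $\map(X,|L|)$. Thus $\GG$ is a rationalization of the identity component $\aut_\circ(X)$ of $\map(X,X)$.
\end{enumerate}
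Since $B\aut_\circ(p)\sim \map(X,BG)_\nu\hq\aut_\circ(X)$, the theorem follows.

The proof in \cite{B} rests on three theories: the classification of dg Lie algebra fibrations of Schlessinger--Stasheff \cite{SS} and Tanr\'e \cite{Tanre}, Quillen's principal dg coalgebra bundles \cite{Quillen} and their realizations, and the complete Lie models for mapping spaces and their components of \cite{B15}. None of them is used here. From rational homotopy theory we quote only the three textbook facts listed at the start of \S\ref{sec:models}.

\begin{remark}
The reduction to homotopy orbits in \S\ref{sec:moduli}, the group $\GG$ and the evaluation pairing \eqref{eq:pairing} are taken from \cite{B}. The study of nerves by gauge actions goes back to Goldman--Millson \cite{GM} and Hinich \cite{Hinich,Hinich2}. The closest work to ours is Berglund's \cite{B23}, which shows in this way that the nerve deloops the exponential group; Proposition \ref{prop:gauge} is that argument with parameters. Berglund--Saleh \cite[\S3]{BS} describe the action in (a) as a gauge action, but refer to \cite{B} for (a) itself. The quasi-isomorphism behind (c) is classical, see \cite{SS,Tanre} and \cite[\S4]{BS}. What we add is the deduction (c), and direct proofs of (a) and (b) that need no completed nerves. Related models are constructed in \cite{B22,BSt}.
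\end{remark}

\section{Automorphisms of $\FF$-fibrations} \label{sec:moduli}
We pass freely between compactly generated spaces and simplicial sets, we form bar constructions in simplicial sets, and we write $\sim$ for weak equivalence. For a group-like monoid $H$ and a right $H$-space $Y$, put $Y\hq H=B(Y,H,*)$. We use the standard properties of the bar construction \cite[\S7]{May}. The functor $B(Y,H,Y')$ preserves weak equivalences and rational homology isomorphisms in $Y$ and in $Y'$. We have $B(Y,H,H)\sim Y$ and $H\hq H\sim *$. A point of $Y$ gives a natural homotopy fiber sequence
\begin{equation} \label{eq:orbit}
H\to Y\to Y\hq H\to BH
\end{equation}
whose first map is the orbit map.

If $H$ is connected and $Y$ is connected and nilpotent, then $Y\hq H$ is nilpotent. Indeed, $\pi_1Y$ surjects onto $\pi_1(Y\hq H)$, and it acts nilpotently on the outer terms of the exact sequence $\pi_kY\to\pi_k(Y\hq H)\to\pi_kBH$.

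The setting is that of \cite{May,BHMP}, as in \cite{B}. Thus $\FF$ is a category of fibers to which the classification theorem \cite[Theorem 9.2]{May} applies, and $p_\infty$ is the universal $\FF$-fibration, with base $B_\infty$. For fiber bundles, $B_\infty=BG$. Let $p$ be an $\FF$-fibration over a CW-complex $X$, classified by $\nu\colon X\to B_\infty$. Write $\map(p,p')$ for the space of $\FF$-maps, and $\map_X(p,p')$ for the space of those that cover $\mathrm{id}_X$. We need three facts from the classification theory.
\begin{enumerate}
\item[(F1)] For $p'$ over $X'$, the projection $\map(p,p')\to\map(X,X')$ is a fibration. This is the covering homotopy property \cite[Definition 2.1]{May}.
\item[(F2)] An $\FF$-map $p\to p'$ over $\mathrm{id}_X$ induces a weak equivalence $\map_X(p,p)\to\map_X(p,p')$, being an $\FF$-homotopy equivalence over $X$ \cite[Theorem 2.6]{May}. For fiber bundles it is an isomorphism.
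\item[(F3)] The space $\map(p,p_\infty)$ is weakly contractible \cite[Proposition 3.1]{BHMP}.
\end{enumerate}
Let $\aut_\circ(p)\subseteq\map(p,p)$ be the preimage of $\aut_\circ(X)$.

\begin{proposition} \label{prop:orbits}
$B\aut_\circ(p)\sim \map(X,B_\infty)_\nu\hq\aut_\circ(X)$, as spaces over $B\aut_\circ(X)$.
\end{proposition}

\begin{proof}
The monoid $\map_X(p,p)$ is group-like by (F2), hence so is $\aut_\circ(p)$ by (F1). An $\FF$-map $p\to p_\infty$ covering $\nu$ gives a square
$$
\xymatrix{\aut_\circ(p)\ar[r]\ar[d] & \map(p,p_\infty)\ar[d] \\ \aut_\circ(X)\ar[r] & \map(X,B_\infty)_\nu}
$$
whose rows are orbit maps. The columns are fibrations over connected bases, and the map of fibers $\map_X(p,p)\to\map_X(p,\nu^*p_\infty)$ is a weak equivalence by (F2). So the square is homotopy cartesian, and the homotopy fibers of its rows are equivalent. By \eqref{eq:orbit}, this says that
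$$\map(p,p_\infty)\hq\aut_\circ(p)\to\map(X,B_\infty)_\nu\hq\aut_\circ(X)$$
is a weak equivalence on loop spaces. Both spaces are connected, so the map is a weak equivalence. Its source is equivalent to $B\aut_\circ(p)$ by (F3).
\end{proof}

\section{Rational models} \label{sec:models}
We first establish two properties of nerves and then carry out steps (a), (b) and (c). Chain complexes are over $\QQ$, and the Koszul sign rule is in force. For a dg Lie algebra $L$, let $\QC L=\Lambda(sL)$ be the Chevalley--Eilenberg coalgebra, with counit $\epsilon$. The universal twisting function $\tau_L\colon\QC L\to L$ is the projection to $sL$ followed by desuspension. We quote the following classical results.
\begin{enumerate}
\item[(R1)] Let $X$ be a connected finite CW-complex and $q\colon Y\to Y_\QQ$ a rationalization of a connected nilpotent space. Then each component $\map(X,Y)_f$ is nilpotent, and $q_*\colon\map(X,Y)_f\to\map(X,Y_\QQ)_{qf}$ is a rationalization \cite[Theorems II.2.5 and II.3.11]{HMR}.
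\item[(R2)] If $\Lambda$ is a Sullivan algebra of finite type generated in degrees $\geq2$, then the canonical map from $\Lambda$ to the polynomial forms on its spatial realization is a quasi-isomorphism \cite[Theorem 17.10]{FHT}.
\item[(R3)] If $L$ is positively graded and free as a graded Lie algebra, then the projection $\QC L\to\QQ\oplus s(L/[L,L])$ is a quasi-isomorphism \cite[Proposition 22.8]{FHT}.
\end{enumerate}
We also use the usual \emph{comparison principle}. Consider complexes with filtrations $U=F^1\supseteq F^2\supseteq\cdots$ that are complete, meaning $U=\varprojlim U/F^k$. A filtered map between them that is a quasi-isomorphism on each $F^k/F^{k+1}$ is a quasi-isomorphism, by the five lemma and the Milnor sequence.

\subsection{Nerves of connected dg Lie algebras} \label{sec:nerve}
Let $\al$ be a dg Lie algebra. For $n\geq0$, the subalgebra $\al\langle n\rangle$ consists of the $n$-cycles and everything of higher degree. One calls $\al$ \emph{connected} if $\al=\al\langle0\rangle$, and \emph{simply connected} if $\al=\al\langle1\rangle$. It is \emph{nilpotent} if its lower central series $\al=\Gamma^1\al\supseteq\Gamma^2\al\supseteq\cdots$ is eventually zero in each degree. This is automatic if $\al$ is simply connected.

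Let $\MC(\al)$ be the set of $\alpha\in\al_{-1}$ whose curvature $F(\alpha)=d\alpha+\frac12[\alpha,\alpha]$ vanishes. For $\sigma\in\MC(\al)$, the twist $\al^\sigma$ is $\al$ with differential $d+[\sigma,-]$.

Let $\Omega(S)$ denote the polynomial forms on a simplicial set $S$, with $k$-forms in homological degree $-k$, and put $\Omega_n=\Omega(\Delta^n)$. Recall that $\Omega(S)$ computes $H^*(S;\QQ)$ and that each $\Omega^k_\bullet$ is a contractible Kan complex, so that forms extend from simplicial subsets \cite[\S10]{FHT}. The \emph{nerve} and the \emph{geometric realization} of $\al$ are
$$\MC_\bullet(\al)=\MC(\al\tensor\Omega_\bullet),\qquad |\al|=|\MC_\bullet(\al)|.$$

If $\al$ is connected, then the elements of degree $-1$ in $\al\tensor\Omega_n$ have positive form degree. This can serve as a substitute for nilpotence, which matters because \eqref{eq:model} need not be nilpotent. For the nilpotent case of the next lemma see \cite{Getzler}, and for a smooth analogue see \cite{RZ}.

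\begin{lemma} \label{lemma:invariance}
A quasi-isomorphism $\phi\colon\al\to\bl$ of connected dg Lie algebras induces a weak equivalence of nerves.
\end{lemma}

\begin{proof}
Suppose first that $\phi$ is surjective, with acyclic kernel $I$. We show that the map of nerves is a trivial fibration. Let $J$ be the kernel of the surjection $\Omega_n\to\Omega(\partial\Delta^n)$. Compatible Maurer--Cartan elements of $\bl\tensor\Omega_n$ and $\al\tensor\Omega(\partial\Delta^n)$ have a common lift $\alpha\in(\al\tensor\Omega_n)_{-1}$, and $F(\alpha)\in I\tensor J$.

Suppose that $F(\alpha)\in I\tensor J^{\geq k}$. By the Bianchi identity $dF(\alpha)=-[\alpha,F(\alpha)]$, the component of $F(\alpha)$ in $I\tensor J^k$ is a cycle for $d_I\tensor1$. It therefore equals $(d_I\tensor1)\eta$ for some $\eta\in (I\tensor J^k)_{-1}$. Then $\alpha-\eta$ is again a common lift, and
$$F(\alpha-\eta)=F(\alpha)-d\eta-[\alpha,\eta]+\tfrac12[\eta,\eta]\in I\tensor J^{\geq k+1}.$$
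Since $J^{>n}=0$, we reach a Maurer--Cartan lift after finitely many steps.

For general $\phi$ we use Brown's factorization \cite{Brown}. Identify $\Omega_1$ with $\QQ[t,dt]$ and let
$$\pl=\big\{(a,\beta)\in\al\times(\bl\tensor\Omega_1)\langle0\rangle \;:\; \phi(a)=\beta(0)\big\}.$$
The projection $\pl\to\al$ is a surjective quasi-isomorphism, so its section $i(a)=(a,\phi(a))$ induces a weak equivalence of nerves. We have $\phi=\psi i$, where $\psi(a,\beta)=\beta(1)$. Thus $\psi$ is a quasi-isomorphism. It is surjective in positive degrees, because $\psi(0,b\tensor t)=b$. Being surjective on $H_0$, it is then surjective in degree $0$ as well. So the first case applies to $\psi$.
\end{proof}

\subsection{Gauge groups and homogeneous spaces}
For a nilpotent dg Lie algebra $\bl$, let $\exp\bl_0$ be the set $\bl_0$ with the Campbell--Hausdorff product. This group acts on $\MC(\bl)$ by the gauge action \cite{GM},
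\begin{equation} \label{eq:gauge}
e^x\cdot\alpha=\alpha-\sum_{k\geq0}\frac{\ad_x^k}{(k+1)!}\big(dx+[\alpha,x]\big).
\end{equation}
The operator $\sum_k\ad_x^k/(k+1)!$ is invertible, so the stabilizer of $\sigma$ is $\exp Z_0(\bl^\sigma)$. The formula also shows that $\alpha\mapsto\sigma+\alpha$ is an equivariant bijection $\MC(\bl^\sigma)\to\MC(\bl)$.

Let $\al$ be connected and nilpotent, and let $S$ be a finite simplicial set. Then $\al\tensor\Omega(S\times\Delta^n)$ is nilpotent for each $n$, and
$$\map(S,\MC_\bullet(\al))=\MC\big(\al\tensor\Omega(S\times\Delta^\bullet)\big).$$
Fix a vertex $\sigma\in\MC(\al\tensor\Omega(S))$ and consider the simplicial dg Lie algebra
$$V=\big(\al\tensor\Omega(S\times\Delta^\bullet)\big)^\sigma.$$
Its chains, cycles, boundaries and homology in degree $j$ are simplicial vector spaces, which we denote by $V_j$, $Z_j$, $B_j$ and $H_j$.

\begin{proposition} \label{prop:gauge}
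\begin{enumerate}
\item Each $V_j$ is contractible. In particular, so is the simplicial group $\exp V_0$.
\item Acting on $\sigma$ gives an isomorphism $\exp V_0/\exp Z_0\cong\map(S,\MC_\bullet(\al))_\sigma$.
\item There are natural isomorphisms $\pi_k(Z_0)\cong H_k\big((\al\tensor\Omega(S))^\sigma\big)$ for $k\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $V_j$ is a direct sum of copies of the contractible simplicial vector spaces $\Omega^k(S\times\Delta^\bullet)=\map(S,\Omega^k_\bullet)$.

(2) Let $\alpha$ be an $n$-simplex of the mapping space, and let $\beta$ be the constant $n$-simplex at its $i$th vertex. We claim that $\alpha$ and $\beta$ are gauge equivalent. We have $\alpha-\beta\in\al\tensor J$, where $J$ is the kernel of $\Omega(S\times\Delta^n)\to\Omega(S\times\{i\})$, an acyclic ideal. Suppose that $\alpha-\beta\in\Gamma^k\al\tensor J$. Then
$$d(\alpha-\beta)=-\tfrac12[\alpha+\beta,\alpha-\beta]\in\Gamma^{k+1}\al\tensor J.$$
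Since $(\Gamma^k\al/\Gamma^{k+1}\al)\tensor J$ is acyclic, there is an $x\in(\Gamma^k\al\tensor J)_0$ with $\alpha-\beta\equiv dx$ modulo $\Gamma^{k+1}\al\tensor J$. By \eqref{eq:gauge}, $e^x\cdot\alpha-\beta\in\Gamma^{k+1}\al\tensor J$. The claim follows by iteration, because $(\Gamma^k\al\tensor J)_{-1}=0$ for large $k$.

Hence the orbit of $\sigma$ contains every simplex of which it contains a vertex, so it is a union of components. It is connected by (1).

(3) The inclusion $(\al\tensor\Omega(S))^\sigma\to(\al\tensor\Omega(S\times\Delta^n))^\sigma$ is a quasi-isomorphism. To see this, filter by $\Gamma^k\al$ and note that the twist disappears on the quotients. So $H_j$ is constant, with value $H_j((\al\tensor\Omega(S))^\sigma)$. By (1), the exact sequences
$$0\to Z_{j+1}\to V_{j+1}\to B_j\to0,\qquad 0\to B_j\to Z_j\to H_j\to0$$
give $\pi_0Z_j\cong H_j$, and $\pi_kZ_j\cong\pi_kB_j\cong\pi_{k-1}Z_{j+1}$ for $k\geq1$. Hence $\pi_kZ_0\cong\pi_0Z_k\cong H_k$, naturally in the simplicial chain complex $V$.
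\end{proof}

The nerve of $\al$ has a single vertex. Taking $S$ to be a point, we get
\begin{equation} \label{eq:homogeneous}
\MC_\bullet(\al)\cong\exp(\al\tensor\Omega_\bullet)_0\big/\exp Z_0(\al\tensor\Omega_\bullet).
\end{equation}
In particular, $\MC_\bullet(\al)$ is a Kan complex and $\pi_{k+1}|\al|\cong H_k(\al)$ for $k\geq1$.

\begin{corollary} \label{cor:component}
Let $\nl=(\al\tensor\Omega(S))^\sigma\langle0\rangle$. Then $\alpha\mapsto\sigma+\alpha$ defines a weak equivalence $\MC_\bullet(\nl)\to\map(S,\MC_\bullet(\al))_\sigma$.
\end{corollary}

\begin{proof}
The dg Lie algebra $\nl$ is connected and nilpotent, so \eqref{eq:homogeneous} applies to it. Our map is the map of homogeneous spaces induced by the evident morphism $\nl\tensor\Omega_\bullet\to V$. Both groups are contractible by (1), and the map of stabilizers is a weak equivalence by (3).
\end{proof}

\subsection{Twisted semi-direct products and homotopy orbits} \label{sec:tsdp}
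From now on, $L$ is a simply connected cofibrant dg Lie algebra, so it is free as a graded Lie algebra, and $C=\QC L$. We recall the definition of \eqref{eq:model}. The dg Lie algebra $\Der L\ltimes_{\ad}sL$ contains $\Der L$ as a dg Lie subalgebra and satisfies
$$[\theta,sa]=(-1)^{|\theta|}s\theta(a),\qquad[sa,sb]=0,\qquad\partial(sa)=\ad_a-s\,da.$$
It acts on $C$ through the morphism $\chi\colon\Der L\ltimes_{\ad}sL\to\Coder C$ determined by
\begin{equation} \label{eq:chi}
\tau_L\circ\chi(\theta,sa)=(-1)^{|\theta|}\theta\circ\tau_L+\epsilon(-)\,a.
\end{equation}

Let $\Pi$ be any connected nilpotent dg Lie algebra. Let $\tau\colon C\to\Pi$ be any twisting function, that is, a Maurer--Cartan element of the convolution dg Lie algebra $\Hom(C,\Pi)$. Put
$$\gl=(\Der L\ltimes_{\ad}sL)\langle1\rangle,\qquad\ml=\Hom^\tau(C,\Pi)\langle0\rangle.$$
Form the semi-direct product $\Hom(C,\Pi)\rtimes\gl$ with $[f,x]=f\circ\chi(x)$. Then $\hl=\ml\rtimes_{\tau_*}\gl$ is the dg Lie subalgebra $\ml\oplus\gl$ of $(\Hom(C,\Pi)\rtimes\gl)^\tau$. Its differential is
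\begin{equation} \label{eq:differential}
(f,x)\mapsto\big(\partial f+[\tau,f]+\tau\circ\chi(x),\ \partial x\big).
\end{equation}
We write
$$M=\MC_\bullet(\ml),\qquad\EE=\exp(\gl\tensor\Omega_\bullet)_0,\qquad\GG=\exp Z_0(\gl\tensor\Omega_\bullet).$$
An element $f\in M_n$ is viewed as an $\Omega_n$-linear map $C\tensor\Omega_n\to\Pi\tensor\Omega_n$. Since $\gl$ is simply connected, every $x\in(\gl\tensor\Omega_n)_0$ has positive form degree, so $\chi(x)$ is a nilpotent $\Omega_n$-linear coderivation of $C\tensor\Omega_n$. Therefore $e^x\mapsto e^{\chi(x)}$ is an action of $\GG_n$ on $C\tensor\Omega_n$ by automorphisms of dg coalgebras over $\Omega_n$.

\begin{proposition} \label{prop:borel}
The formula $\tau+fg=(\tau+f)\circ g$ defines a right action of $\GG$ on $M$, and $\MC_\bullet(\hl)\sim M\hq\GG$.
\end{proposition}

\begin{proof}
All Maurer--Cartan elements of $\hl\tensor\Omega_n$ lie in the nilpotent dg Lie algebra $\hl\tensor\Omega_n^{\geq1}$. Its gauge group contains $\EE_n$, because $\gl$ is a graded Lie subalgebra of $\hl$. So $\EE$ acts on $\MC_\bullet(\hl)$, and by \eqref{eq:homogeneous} the projection $\hl\to\gl$ gives an $\EE$-equivariant map
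$$\MC_\bullet(\hl)\to\MC_\bullet(\gl)\cong\EE/\GG.$$
The fiber over $0$ is $M$. As for any equivariant map to a homogeneous space, $\GG$ preserves this fiber and $\MC_\bullet(\hl)\cong\EE\times_\GG M$. This is a homotopy orbit space, since $\EE$ is contractible and $\GG$ acts freely on it. Finally, for $e^x\in\GG_n$ and $f\in M_n$, formula \eqref{eq:gauge} gives
\[
\tau+e^{-x}\cdot f=e^{-\ad_x}(\tau+f)=(\tau+f)\circ e^{\chi(x)}.\qedhere
\]
\end{proof}

\subsection{Evaluation and mapping spaces}
Let $R=\Omega(S)$ for a finite simplicial set $S$. Call $c\in(C\tensor R)_0$ \emph{group-like} if $\Delta c=c\tensor_Rc$ and $\epsilon(c)=1$. If $c$ is a group-like cycle, then evaluation at $c$ is a morphism of dg Lie algebras
$$\ev_c\colon\Hom(C,\Pi)\tensor R\to\Pi\tensor R.$$

We identify group-like cycles with elements of $\MC(L\tensor R)$ by $c\mapsto\lambda=\tau_L(c)$. To justify this, recall that the group-like elements of a symmetric coalgebra are the exponentials of their linear parts, and note that $c=\exp(s\lambda)$ is a finite sum for every $\lambda\in(L\tensor R)_{-1}$, as $\lambda$ has positive form degree. Since $\Delta(dc)=dc\tensor c+c\tensor dc$, the component of $dc$ of lowest word length is primitive, hence linear. So $dc=0$ if and only if $\tau_L(dc)=0$. The Maurer--Cartan equation for $\tau_L$ gives $\tau_L(dc)=-F(\lambda)$.

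Under this identification $\GG$ acts on $\MC_\bullet(L)$ from the left, and we get a pairing
\begin{equation} \label{eq:pairing}
M\times\MC_\bullet(L)\to\MC_\bullet(\Pi),\qquad\langle f,c\rangle=(\tau+f)(c).
\end{equation}
By construction, $\langle fg,c\rangle=\langle f,gc\rangle$ for $g\in\GG$. The realization of $\tau$ is the map $|\tau|=\langle0,-\rangle\colon|L|\to|\Pi|$.

Now let $X$ be a simply connected finite CW-complex modeled by $L$. This means that we are given a rationalization $r\colon X\to|L|$.

\begin{proposition} \label{prop:mapping}
The map $M\to\map(X,|\Pi|)_{|\tau|r}$ given by $f\mapsto\langle f,r(-)\rangle$ is a weak equivalence.
\end{proposition}

\begin{proof}
The nerves of $L$ and $\Pi$ are Kan complexes. So we may replace $X$ by a finite simplicial set $S$, and $r$ by a simplicial map $S\to\MC_\bullet(L)$, which is a group-like cycle $c\in C\tensor\Omega(S)$. We claim that
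\begin{equation} \label{eq:linear}
\ev_c\colon\Hom(C,W)\to W\tensor\Omega(S)
\end{equation}
is a quasi-isomorphism for every chain complex $W$.

For $W=\QQ$ it is the composite $C^\vee\to\Omega(\MC_\bullet(L))\to\Omega(S)$. The second map is a quasi-isomorphism because $r$ is a rationalization. If $L$ has finite type, then $C^\vee$ is a Sullivan algebra with spatial realization $\MC_\bullet(L)$, and the first map is a quasi-isomorphism by (R2). In general, $H_*(L)\cong\pi_{*+1}(X)\tensor\QQ$ has finite type, hence so does the minimal model of $L$. We may pass to this model, because the first map is natural, $\QC$ preserves quasi-isomorphisms, and Lemma \ref{lemma:invariance} applies. This settles the case $W=\QQ$. It follows that $H_*(C)$ is finite dimensional, so $W\tensor C^\vee\to\Hom(C,W)$ is a quasi-isomorphism for every $W$. The claim follows.

Put $\sigma=\tau(c)$ and consider the morphism of dg Lie algebras
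$$\ev_c\colon\Hom^\tau(C,\Pi)\to(\Pi\tensor\Omega(S))^\sigma.$$
The lower central series of $\Pi$ induces complete filtrations of both sides. On the quotients the twists disappear, and we get \eqref{eq:linear} with $W=\Gamma^k\Pi/\Gamma^{k+1}\Pi$. So this morphism is a quasi-isomorphism, and it restricts to a quasi-isomorphism from $\ml$ to $\nl=(\Pi\tensor\Omega(S))^\sigma\langle0\rangle$. The map in the statement is the composite
$$M=\MC_\bullet(\ml)\to\MC_\bullet(\nl)\to\map(S,\MC_\bullet(\Pi))_\sigma$$
of the weak equivalences of Lemma \ref{lemma:invariance} and Corollary \ref{cor:component}.
\end{proof}

\subsection{The universal twisting function}
So far $\Pi$ and $\tau$ have been arbitrary, while $\GG$ depends only on $L$. We now identify $\GG$ by specializing to $(\Pi,\tau)=(L,\tau_L)$. Let $N=\map(X,|L|)_r$. The group $\GG$ has a single vertex, so it is connected and acts on $N$ by postcomposition.

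\begin{proposition} \label{prop:identity}
The orbit map $\GG\to N$, $g\mapsto g\circ r$, is a weak equivalence.
\end{proposition}

\begin{proof}
Take $\Pi=L$ and $\tau=\tau_L$, so that $|\tau|$ is the identity. Consider the chain map of degree $-1$
$$\Der L\ltimes_{\ad}sL\to\Hom^{\tau_L}(C,L),\qquad x\mapsto\tau_L\circ\chi(x).$$
Filter the source by $\Der(L,\Gamma^kL)\oplus s\Gamma^kL$ and the target by $\Hom(C,\Gamma^kL)$, and put $W=\Gamma^kL/\Gamma^{k+1}L$. A derivation of $L$ is freely determined by its values on generators. So both filtrations are complete, and by \eqref{eq:chi} the map of $k$th quotients is, up to sign, the map
$$\Hom(L/[L,L],W)\oplus sW\to\Hom(C,W)$$
obtained by applying $\Hom(-,W)$ to the quasi-isomorphism (R3). Hence our chain map is a quasi-isomorphism, and so is its restriction $\gl\to\ml$.

By \eqref{eq:differential}, $\hl$ is the mapping cone of this restriction, so $\hl$ is acyclic. Proposition \ref{prop:borel} and Lemma \ref{lemma:invariance} give
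$$M\hq\GG\sim\MC_\bullet(\hl)\sim *.$$
By \eqref{eq:orbit}, the orbit map $\GG\to M$ of the vertex $0$ is a weak equivalence. Its composite with the weak equivalence $M\to N$ of Proposition \ref{prop:mapping} sends $g$ to $\langle0g,r(-)\rangle=\langle0,g\,r(-)\rangle=g\circ r$.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem} \label{thm:main}
Let $p$ be an $\FF$-fibration over a simply connected finite CW-complex $X$, classified by $\nu\colon X\to B_\infty$, where $B_\infty$ is connected and nilpotent. Let $L$ be a simply connected cofibrant dg Lie algebra, $\Pi$ a connected nilpotent dg Lie algebra, and $\tau\colon\QC L\to\Pi$ a twisting function. Assume that these model $\nu$, that is, there are rationalizations $r\colon X\to|L|$ and $q\colon B_\infty\to|\Pi|$ with $|\tau|r\simeq q\nu$. Then $B\aut_\circ(p)$ is rationally homotopy equivalent to $|\hl|$, where
$$\hl=\Hom^\tau(\QC L,\Pi)\langle0\rangle\rtimes_{\tau_*}\big(\Der L\ltimes_{\ad}sL\big)\langle1\rangle.$$
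\end{theorem}

\begin{proof}
The monoid $A=\aut_\circ(X)$ acts on $N$ by precomposition, and this commutes with the action of $\GG$. The pairing \eqref{eq:pairing} induces an $A$-equivariant map
$$\mu\colon B(M,\GG,N)\to\map(X,|\Pi|)_{q\nu},\qquad(f,u)\mapsto\langle f,u(-)\rangle.$$
We obtain a zig-zag
\begin{equation} \label{eq:zigzag}
\map(X,B_\infty)_\nu\hq A\xrightarrow{q_*}\map(X,|\Pi|)_{q\nu}\hq A\xleftarrow{\mu}B(M,\GG,N)\hq A\to M\hq\GG.
\end{equation}
Its ends are equivalent to $B\aut_\circ(p)$ and $|\hl|$, by Propositions \ref{prop:orbits} and \ref{prop:borel}.

The first map is a rational homology isomorphism by (R1).

The second map is a weak equivalence. Indeed, the inclusion $f\mapsto(f,r)$ factors as $M\to B(M,\GG,\GG)\to B(M,\GG,N)$, so it is a weak equivalence by Proposition \ref{prop:identity}. Its composite with $\mu$ is the weak equivalence of Proposition \ref{prop:mapping}.

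The third map is the projection $B(M,\GG,N\hq A)\to B(M,\GG,*)$. By (R1), the $A$-equivariant map $r_*\colon A\to N$ is a rational homology isomorphism, so $N\hq A$ has the rational homology of $A\hq A\sim *$. Hence the third map is a rational homology isomorphism.

Finally, each space in \eqref{eq:zigzag} is the homotopy orbit space of a connected monoid acting on a space equivalent to $\map(X,B_\infty)_\nu$ or $\map(X,|\Pi|)_{q\nu}$. These two spaces are nilpotent by (R1), so all four orbit spaces are nilpotent, as noted in \S\ref{sec:moduli}. A rational homology isomorphism between nilpotent spaces is a rational homotopy equivalence.
\end{proof}

Theorem \ref{thm:intro} is the case of fiber bundles with structure group $G$.

\section{Examples and remarks}

\begin{example}
For the trivial structure group we may take $\Pi=0$. The theorem then says that $(\Der L\ltimes_{\ad}sL)\langle1\rangle$ models $B\aut_\circ(X)$. This is the theorem of Schlessinger--Stasheff and Tanr\'e, which has therefore been reproved along the way.
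\end{example}

\begin{remark}
Collapsing $M$ and the two mapping spaces to points maps \eqref{eq:zigzag} to the corresponding zig-zag for $\Pi=0$. So we also recover the addendum in \cite[\S1]{B} that the extension $\ml\to\hl\to\gl$ models the homotopy fibration $B\aut_\circ(p)\to B\aut_\circ(X)$.
\end{remark}

\begin{example} \label{ex:finite}
The theorem fails for infinite complexes. Let $\ell$ be a prime and let $X$ be the simply connected Moore space with $H_2(X)=\ZZ/\ell^\infty$. It is rationally contractible, so $L=0$ is a model. Let $p$ be a trivial bundle whose structure group has $BG=K(\ZZ,4)$. Then \eqref{eq:model} is $\Pi$, whose realization $K(\QQ,4)$ is simply connected. On the other hand, Proposition \ref{prop:orbits} does not use finiteness, and the constant map $\nu$ is fixed by the connected monoid $\aut_\circ(X)$. So \eqref{eq:orbit} gives
$$\pi_1B\aut_\circ(p)\cong\pi_1\map(X,BG)_\nu\cong H^3(X;\ZZ)\cong\operatorname{Ext}(\ZZ/\ell^\infty,\ZZ).$$
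This is the group of $\ell$-adic integers, which is rationally non-trivial.
\end{example}

\begin{thebibliography}{99}

\bibitem{B15} A.~Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}, Homology Homotopy Appl. \textbf{17} (2015), 343--369.

\bibitem{B} A.~Berglund, \emph{Rational models for automorphisms of fiber bundles}, Doc. Math. \textbf{25} (2020), 239--265. Our references are to the preprint arXiv:1703.03747 of March 2017.

\bibitem{B22} A.~Berglund, \emph{Characteristic classes for families of bundles}, Selecta Math. (N.S.) \textbf{28} (2022), arXiv:2012.12170.

\bibitem{B23} A.~Berglund, \emph{On exponential groups and Maurer--Cartan spaces}, arXiv:2305.06904.

\bibitem{BS} A.~Berglund and B.~Saleh, \emph{A dg Lie model for relative homotopy automorphisms}, Homology Homotopy Appl. \textbf{22} (2020), arXiv:1905.01236.

\bibitem{BSt} A.~Berglund and R.~Stoll, \emph{Equivariant algebraic models for relative self-equivalences and block diffeomorphisms}, arXiv:2501.01865.

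\bibitem{BHMP} P.~Booth, P.~Heath, C.~Morgan and R.~Piccinini, \emph{$H$-spaces of self-equivalences of fibrations and bundles}, Proc. London Math. Soc. (3) \textbf{49} (1984), 111--127.

\bibitem{Brown} K.~S.~Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{Getzler} E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. (2) \textbf{170} (2009), 271--314.

\bibitem{GM} W.~M.~Goldman and J.~J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{HMR} P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland Mathematics Studies 15, 1975.

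\bibitem{Hinich} V.~Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra \textbf{162} (2001), 209--250.

\bibitem{Hinich2} V.~Hinich, \emph{Deformations of homotopy algebras}, Comm. Algebra \textbf{32} (2004), arXiv:math/9904145.

\bibitem{May} J.~P.~May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. \textbf{155} (1975).

\bibitem{Quillen} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

\bibitem{RZ} C.~L.~Rogers and C.~Zhu, \emph{On the homotopy theory for Lie $\infty$-groupoids, with an application to integrating $L_\infty$-algebras}, Algebr. Geom. Topol. \textbf{20} (2020), 1127--1219.

\bibitem{SS} M.~Schlessinger and J.~Stasheff, \emph{Deformation theory and rational homotopy type}, arXiv:1211.1647.

\bibitem{Tanre} D.~Tanr\'e, \emph{Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan}, Lecture Notes in Mathematics 1025, Springer, 1983.

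\end{thebibliography}

\end{document}
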